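\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,array}
\usepackage{fullpage}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{new-claim}{Claim}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Maximum Matchings, Capacities, and Popularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a bipartite graph with $n$ nodes and $m$ edges in which each node has a capacity and ranks its neighbors strictly. A maximum matching is a \emph{popular max-matching} if it loses no election against another maximum matching. For unit capacities, Kavitha gave an extended formulation of size $O(mn)$ for the polytope of these matchings, and hence a polynomial time algorithm for finding one of minimum cost. Kavitha and Makino asked whether this problem remains tractable with capacities.

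We give an extended formulation of size $O(m)$, which is optimal. It can be built in $O(m\sqrt{\mu})$ time, where $\mu$ is the size of a maximum matching, and optimizing over it is a single min-cost flow problem. It is valid for arbitrary capacities, provided that each side of $G$ has no partly filled node or has just one node with spare capacity. This covers all marriage instances and all instances with a perfect matching. Without the proviso, the answer to the question is negative unless $\mathrm{P}=\mathrm{NP}$. Even if one node has capacity 2 and all others have capacity 1, the problem is NP-hard to approximate within any factor, and the polytope can have extension complexity $2^{\Omega(m/\log m)}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Our input is a simple bipartite graph $G=(A\cup B,E)$ with $n$ nodes, $m$ edges, and no isolated nodes. Each node $v$ has an integer capacity $q(v)\ge1$ and a strict preference order on its neighbors, or equivalently, on the set $\delta(v)$ of its edges. A \emph{matching} is a set $M\subseteq E$ with $|M(v)|\le q(v)$ for all $v$, where $M(v)=M\cap\delta(v)$. We speak of a \emph{marriage instance} if all capacities are 1, and of a \emph{hospitals/residents instance} if all capacities in $A$ are 1. Let $\mu$ be the size of a maximum matching.

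A stable matching~\cite{GS62} can be much smaller than a maximum matching. Popularity, which goes back to G\"ardenfors~\cite{Gar75}, is a more flexible notion in which the nodes vote. We use the voting rule of Brandl and Kavitha~\cite{BK19}. In an \emph{election} between matchings $M$ and $N$, each node $v$ pairs edges of $M(v)\setminus N(v)$ with edges of $N(v)\setminus M(v)$, forming as many disjoint pairs as possible. For each pair, $v$ gives one vote to the matching that contains the better edge. For each edge left unpaired, $v$ gives one vote to the matching that contains it. Let $\Delta(M,N)$ be the minimum, over all choices of pairs, of the number of votes for $M$ minus the number of votes for $N$.

\paragraph{\bf Maximum Matchings.}
When it is essential to fill as many positions as possible, the only candidates are the maximum matchings.

\begin{definition}
A maximum matching $M$ is a \emph{popular max-matching} if $\Delta(M,N)\ge0$ for every maximum matching $N$.
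\end{definition}

Popular max-matchings always exist~\cite{Kav14,CKTY24}. Given edge costs $c:E\to\mathbb{R}$, we want one that minimizes $c(M)=\sum_{e\in M}c(e)$. Let ${\cal M}_G$ be the convex hull of the incidence vectors of popular max-matchings. An \emph{extended formulation} for ${\cal M}_G$ is a linear description of a polytope that has ${\cal M}_G$ as an affine image. The least number of inequalities in such a description is the \emph{extension complexity} of ${\cal M}_G$.

For marriage instances, Kavitha~\cite{Kav21} gave an extended formulation of size $O(mn)$, so a min-cost popular max-matching can be found in polynomial time. Kavitha and Makino~\cite{KM23} gave a polynomial time algorithm for capacitated instances that have a perfect matching, i.e., a matching that fills every node to capacity. They left the general problem open, both for hospitals/residents instances and for arbitrary capacities~\cite[Section~4]{KM23}.

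The answer depends on the nodes with spare capacity. A node $v$ is \emph{full} in $M$ if $|M(v)|=q(v)$ and \emph{deficient} otherwise. A deficient node is \emph{empty} if $M(v)=\emptyset$ and \emph{partly filled} otherwise. All popular max-matchings agree on the numbers $|M(v)|$ (see Lemma~\ref{lem:degrees}), so the following is a property of the instance.

\begin{definition}
\label{def:tame}
$G$ is \emph{tame} if, in a popular max-matching, each of the sets $A$ and $B$ contains no partly filled node or contains just one deficient node.
\end{definition}

Marriage instances are tame, and so are instances with a perfect matching. Thus our first theorem contains both of the above results.

\begin{theorem}
\label{thm:first}
If $G$ is tame, then an extended formulation for ${\cal M}_G$ with $O(m)$ variables and $O(m)$ constraints can be constructed in $O(m\sqrt{\mu})$ time. For any $c:E\to\mathbb{R}$, a min-cost popular max-matching is then obtained by solving one min-cost flow problem, together with its dual, in a network with $O(m)$ arcs.
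\end{theorem}

The algorithm is strongly polynomial. For polynomially bounded integer costs its expected running time is $O(m\sqrt\mu)+m^{1+o(1)}$, which is $O(m\sqrt n)$ in a marriage instance. To our knowledge, the best previous bound for finding \emph{any} popular max-matching in a marriage instance was $O(mn)$~\cite{Kav14}. The size $O(m)$ is optimal: if $G$ consists of disjoint 4-cycles, each with two stable matchings, then ${\cal M}_G$ is a cube of dimension $m/4$. We do not know whether the running time can be made almost linear.

Our second theorem answers the question of Kavitha and Makino. The smallest possible departure from tameness already makes the problem intractable.

\begin{theorem}
\label{thm:hard}
Consider instances in which one node has capacity 2 and all other nodes have capacity 1.
\begin{enumerate}
\item[(a)] For edge costs in $\{0,1\}$, it is NP-hard to decide if there is a popular max-matching of cost 0. So the min-cost popular max-matching problem is NP-hard to approximate within any factor.
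\item[(b)] There is a family of such instances for which ${\cal M}_G$ has extension complexity $2^{\Omega(m/\log m)}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Two variants of popularity.}
The hardness arises because a partly filled node must compare a new partner with a departing one, although the newcomer could take a vacant seat. In a \emph{seat-wise election}, a node $v$ may form fewer pairs, as long as it leaves at most $q(v)-|M(v)|$ edges of $N(v)\setminus M(v)$ unpaired. Votes are counted as before. A maximum matching $M$ is \emph{seat-popular} if it loses no seat-wise election against a maximum matching $N$. Every ordinary election is also a seat-wise election, so seat-popular matchings are popular max-matchings.

Tractability returns for all instances if popularity is strengthened in this way. It also returns if popularity is weakened along the lines of the quasi-popular matchings of Faenza and Kavitha~\cite{FK22}.

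\begin{theorem}
\label{thm:general}
Let $G$ be any instance.
\begin{enumerate}
\item[(a)] A seat-popular matching, and hence a popular max-matching, can be found in $O(m\sqrt\mu)$ time. In particular, tameness can be tested in this time.
\item[(b)] The conclusions of Theorem~\ref{thm:first} hold for seat-popular matchings and their polytope.
\item[(c)] Within the bounds of Theorem~\ref{thm:first}, we can find a maximum matching $M$ that costs no more than a min-cost popular max-matching, such that no maximum matching gets more than twice as many votes as $M$ in any election against $M$.
\end{enumerate}
\end{theorem}

\paragraph{\bf Background.}
If all matchings are candidates, then finding a min-cost popular matching is NP-hard even in marriage instances~\cite{FKPZ19}. That problem is tractable in hospitals/residents instances with complete lists~\cite{KM24}. Huang and Kavitha~\cite{HK21} showed that the popular fractional matching polytope is integral in marriage instances with a perfect stable matching, which gives a linear-size formulation for popular matchings in that case. Popularity among matchings of maximum utility is studied in~\cite{Kav24b,CKTY24}.

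The algorithms in~\cite{Kav21,KM23} identify the desired matchings with the stable matchings of an auxiliary instance, which has one copy of each edge for each of many \emph{levels}. Kavitha and Makino point out that this correspondence fails for maximum matchings in hospitals/residents instances. Theorem~\ref{thm:hard} shows that no efficient replacement exists unless $\mathrm{P}=\mathrm{NP}$.

\paragraph{\bf Our Techniques.}
We keep the levels of~\cite{Kav14} and the use of dual certificates from~\cite{Kav21}, but we never build the auxiliary instance. A certificate gives each node a \emph{cutoff}, as in the theory of stable matchings~\cite{Fle03,AL16}. The cutoff vectors that produce given degrees form a lattice that is invariant under shifting all levels by one. Such a set is L-convex in the sense of Murota~\cite{Mur03}. We show that one sweep through a single period of the lattice describes all of it by $O(m)$ difference constraints. The steps of the sweep are analogues of rotations~\cite{ILG87}, and we find them by Gusfield's stack method~\cite{Gus87}.

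This description also lets us jump over many levels with one shortest path computation, much like a global price update~\cite{GK97}. The counting argument of Hopcroft and Karp~\cite{HK73} then gives the $O(m\sqrt\mu)$ bound.

In an instance that is not tame, alternating paths between \emph{different} nodes are constrained, while those that return to their starting node are treated more leniently. Our hardness proof exploits this asymmetry, which is reminiscent of directed multiway cut. Its 4-cycle gadgets are of the kind used in~\cite{Kav21} for Pareto-optimality.

\section{Popular Max-Matchings}
\label{sec:char}
In this section we characterize popular max-matchings by alternating cycles and paths. Call $G$ \emph{saturable} if it has a matching in which every node of $A$ is full. These are then its maximum matchings, and $\mu=\sum_{a\in A}q(a)$. The following form of the Dulmage--Mendelsohn decomposition~\cite{DM58} is proved in the appendix.

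\begin{lemma}
\label{lem:dm}
In $O(m\sqrt\mu)$ time we can find a set $F\subseteq E$ and node-disjoint subgraphs $G_1,G_2$ of $G-F$, with capacities $q(v)-|F(v)|$, that have the following properties. The maximum matchings of $G$ are exactly the sets $F\cup M_1\cup M_2$, where $M_i$ is a maximum matching of $G_i$. The instance $G_1$ is saturable, and $G_2$ is saturable after exchanging the two sides.
\end{lemma}

An election depends only on the edges where the two matchings differ and on the numbers of vacant seats. So $F\cup M_1\cup M_2$ is a popular max-matching if and only if $M_1$ and $M_2$ are, and likewise for seat-popularity. A node that is deficient or partly filled in $G_i$ is also so in $G$, hence tameness passes to $G_1$ and $G_2$. We may therefore treat these two instances separately. \emph{From now on, $G$ is saturable.}

\paragraph{\bf Alternating cycles and paths.}
Let $M$ be a maximum matching. Consider a sequence $T=(f_1,e_1,\ldots,f_k,e_k)$ of distinct edges, where $k\ge1$ and
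\[ f_i=(a_i,b_{i-1})\notin M,\qquad e_i=(a_i,b_i)\in M,\qquad a_i\in A.\]
Nodes may repeat. The \emph{turns} of $T$ are the pairs $(f_i,e_i)$ at $a_i$ for $1\le i\le k$, and the pairs $(f_{i+1},e_i)$ at $b_i$ for $1\le i<k$.
\begin{itemize}
\item If $b_0$ is deficient, then $T$ is an \emph{alternating path} from $b_0$ to $b_k$. It has these $2k-1$ turns.
\item If $b_0=b_k$, then $T$ is an \emph{alternating cycle}. It has the additional turn $(f_1,e_k)$ at $b_k$.
\end{itemize}
The same sequence may be read in both ways. In either case its \emph{length} is
\[\ell(T)=(\text{number of turns at which the node prefers its edge in }M)-k.\]

The set $M\oplus T$ is a maximum matching. Use the turns as the pairs in an election between $M$ and $M\oplus T$. For a path, the two unpaired edges $f_1$ and $e_k$ give one vote to each side. So the number of votes for $M$ minus the number for $M\oplus T$ is
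\begin{equation}
\label{eq:margin}
2\ell(T)\ \text{ for a cycle},\qquad 2\ell(T)+1\ \text{ for a path}.
\end{equation}

\begin{theorem}
\label{thm:char}
A maximum matching $M$ is a popular max-matching if and only if (1)~every alternating cycle has nonnegative length and (2)~every alternating path with \emph{distinct} endpoints has nonnegative length. It is seat-popular if and only if all alternating cycles and paths have nonnegative length.
\end{theorem}
\begin{proof}
The turns of a cycle, or of a path with distinct endpoints, are a legal choice of pairs, since no node is left with unpaired edges of both matchings. The turns of any path are legal in a seat-wise election, since $b_0$ has a vacant seat. By \eqref{eq:margin}, the conditions are necessary.

Conversely, consider an election of either kind against a maximum matching $N$. The nodes of $A$ are full in both matchings, so they pair all their edges in $M\oplus N$. Following the pairs splits $M\oplus N$ into alternating cycles and paths whose turns are these pairs. Indeed, a chain of pairs that does not close up starts with an unpaired edge of $N$ at a node $b_0$, which must be deficient in $M$. It ends with an unpaired edge of $M$ at a node $b_k$. In an ordinary election no node has unpaired edges of both kinds, so $b_0\ne b_k$. The margin of $M$ is the sum of the quantities \eqref{eq:margin}, and these are nonnegative. \qed
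\end{proof}

The next lemma is an analogue of the rural hospitals theorem.

\begin{lemma}
\label{lem:degrees}
If $M$ and $N$ are popular max-matchings, then $|M(v)|=|N(v)|$ for every node $v$.
\end{lemma}
\begin{proof}
Otherwise an election between them has an unpaired edge, so the decomposition above contains a path $T$ with distinct endpoints. Its reverse is an alternating path with respect to $N$. Each of the $2k-1$ turns is counted in exactly one of the two lengths. So the lengths add up to $(2k-1)-2k=-1$, which contradicts Theorem~\ref{thm:char}. \qed
\end{proof}

\section{Dual Certificates}
\label{sec:cert}
For $a\in A$, list the edges of $\delta(a)$ from best to worst. For $b\in B$, list the edges of $\delta(b)$ from worst to best. If the list of $v$ is $g_1,\ldots,g_t$, then a \emph{cutoff} of $v$ is a vector $p_v\in\mathbb{Z}^{\delta(v)}$ with
\begin{equation}
\label{eq:cutoff}
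p_v(g_1)\ \ge\ p_v(g_2)\ \ge\ \cdots\ \ge\ p_v(g_t)\ \ge\ p_v(g_1)-1 .
\end{equation}
One may think of $p_a(e)$ as the number of proposals made along $e$, and of $p_b(e)$ as the number of proposals along $e$ that $b$ is prepared to reject.

The cutoffs of $v$ form a chain in the coordinatewise order. The successor of $p_v$ is obtained by adding 1 to its first minimum entry. We call the edge of this entry the \emph{next edge} of $v$, and we call this operation \emph{advancing} $v$.

Let $H$ be the set of the $2m$ \emph{half-edges} $(v,e)$ with $e\in\delta(v)$. A \emph{cutoff vector} $p\in\mathbb{Z}^H$ consists of one cutoff per node. For $e=(a,b)$, define
\[\gap_e(p)=p_a(e)-p_b(e)\qquad\text{and}\qquad M_p=\{e\in E:\gap_e(p)\ge1\}.\]
An inequality between a vector and a number applies to every entry.

\begin{definition}
A \emph{certificate} of a maximum matching $M$ is a cutoff vector $p$ with $M_p=M$ such that
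\begin{equation}
\label{eq:bounds}
p_b\le0\ \text{ for all deficient }b\in B\qquad\text{and}\qquad p_b\ge-\beta(b)\ \text{ for all }b\in B,
\end{equation}
where $\beta(b)=1$ if $b$ is partly filled and $\beta(b)=0$ otherwise. A \emph{strong certificate} satisfies the same conditions with $\beta\equiv0$.
\end{definition}

\begin{lemma}
\label{lem:telescope}
Suppose $M$ has a certificate or a strong certificate, and let $\beta$ be the corresponding function. Then every alternating cycle has length at least 0, and every alternating path that ends at $b$ has length at least $-\beta(b)$.
\end{lemma}
\begin{proof}
For a turn $(f,e)$ with $e\in M$, let $\tau=1$ if the node prefers $e$, and $\tau=0$ otherwise. By \eqref{eq:cutoff}, we have $p_a(e)\le p_a(f)+\tau$ for a turn at $a\in A$, and $p_b(f)\le p_b(e)+\tau$ for a turn at $b\in B$. Also $p_{a_i}(f_i)\le p_{b_{i-1}}(f_i)$ and $p_{b_i}(e_i)\le p_{a_i}(e_i)-1$. Adding these inequalities along $T$ gives $\ell(T)\ge0$ for a cycle. For a path it gives $\ell(T)\ge p_{b_k}(e_k)-p_{b_0}(f_1)\ge-\beta(b_k)$. \qed
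\end{proof}

\begin{theorem}
\label{thm:cert}
Let $M$ be a maximum matching.
\begin{enumerate}
\item[(a)] If $M$ is a popular max-matching, then it has a certificate with entries in $[-\mu,\mu]$.
\item[(b)] Suppose $M$ has a certificate, and $M$ leaves no node partly filled or leaves just one node deficient. Then $M$ is a popular max-matching.
\item[(c)] $M$ is seat-popular if and only if it has a strong certificate. Its entries can be taken in $[-\mu,\mu]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under the hypothesis of (b), a path with distinct endpoints cannot end at a partly filled node, because it starts at another deficient node. So (b) and the ``if'' part of (c) follow from Lemma~\ref{lem:telescope} and Theorem~\ref{thm:char}.

We prove the remaining statements together, using the appropriate $\beta$. Form a digraph on $H\cup\{o\}$, where $o$ is a new vertex with $p(o)=0$. An arc $i\to j$ of length $\lambda$ stands for the constraint $p(j)\le p(i)+\lambda$. The conditions on a certificate are expressed by the following arcs.
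\begin{itemize}
\item \emph{Inner arcs} $(v,g)\to(v,g')$ for $g\ne g'$. The length is 0 if $g'$ comes after $g$ in the list of $v$, and 1 otherwise.
\item \emph{Edge arcs}: $(b,f)\to(a,f)$ of length 0 for $f=(a,b)\notin M$, and $(a,e)\to(b,e)$ of length $-1$ for $e=(a,b)\in M$.
\item Arcs $o\to(b,g)$ of length 0 for deficient $b\in B$, and arcs $(b,g)\to o$ of length $\beta(b)$ for all $b\in B$.
\end{itemize}
Suppose there is no negative cycle. Let $\pi(i)$ be the least length of a possibly empty path that ends at $i$. Only $\mu$ arcs are negative, so $-\mu\le\pi\le0$. Then $p=\pi-\pi(o)$ is the required certificate.

Otherwise, take a negative cycle $Z$ with the fewest arcs. It is simple and it contains an edge arc. It has no two consecutive inner arcs, since these could be replaced by a single inner arc of no greater length. It has no inner arc next to an arc at $o$, since such an inner arc could be bypassed. It has no two consecutive edge arcs, since each half-edge meets only one edge arc. So consecutive edge arcs of $Z$ are separated by one inner arc or by the visit to $o$.

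Hence the edge arcs of $Z$ spell out an alternating cycle or path $T$, whose turns are the inner arcs. The length of an inner arc is the number $\tau$ of its turn. If $Z$ avoids $o$, then $T$ is a cycle with $\ell(T)<0$, contrary to Theorem~\ref{thm:char}. If $Z$ visits $o$, then $T$ is a path with $\ell(T)+\beta(b_k)<0$. This also contradicts Theorem~\ref{thm:char}, except in part (a) when $b_0=b_k$. In that case $b_k$ is deficient and has the edge $e_k\in M$, so it is partly filled and $\ell(T)\le-2$. Reading $T$ as a cycle adds one turn, so this cycle has length at most $-1$, again a contradiction. \qed
\end{proof}

\subsection{The lattice of cutoff vectors}
\label{sec:lattice}
Fix any cutoff vector $p^0$, and let $d(v)=|M_{p^0}(v)|$. Let $L$ be the set of cutoff vectors $p$ with $|M_p(v)|=d(v)$ for all nodes $v$. Adding an integer multiple of the all-ones vector $\one$ to $p$ does not change $M_p$. We call this \emph{shifting} $p$. We write $p\vee r$ for the coordinatewise maximum.

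\begin{lemma}
\label{lem:lattice}
Let $p,r\in L$, and let $e$ be an edge with endpoints $v$ and $w$.
\begin{enumerate}
\item[(i)] $p\vee r\in L$.
\item[(ii)] If $p_v\ge r_v$ and $p_w\le r_w$, then $e\in M_p$ if and only if $e\in M_r$.
\item[(iii)] If $e\in M_p\setminus M_r$, then $\gap_e(p)=1$ and $\gap_e(r)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=p\vee r$. The cutoffs of a node form a chain, so each cutoff of $s$ is a cutoff of $p$ or of $r$. If $s_a=p_a$ for $a\in A$, then $M_s(a)\subseteq M_p(a)$. If $s_b=p_b$ for $b\in B$, then $M_s(b)\supseteq M_p(b)$. The same holds with $r$ in place of $p$. Therefore
\[|M_s|=\sum_{a\in A}|M_s(a)|\ \le\ \sum_{a\in A}d(a)=\sum_{b\in B}d(b)\ \le\ \sum_{b\in B}|M_s(b)|=|M_s| ,\]
and all these inclusions are equalities. This proves (i). Under the hypothesis of (ii) it gives $M_s(v)=M_p(v)$ and $M_s(w)=M_r(w)$, which proves (ii).

For (iii), write $e=(a,b)$. If the statement fails, then $\gap_e(p)-\gap_e(r)\ge2$. Shift $r$ so that $r_a(e)=p_a(e)-1$. Then $r_b(e)\ge p_b(e)+1$. By the chain property, $p_a\ge r_a$ and $p_b\le r_b$, which contradicts (ii). \qed
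\end{proof}

Call an edge \emph{flexible} if it lies in some but not all of the sets $M_p$ with $p\in L$. By (iii), if $e$ is flexible, then for every $p\in L$ the number $\gap_e(p)$ is 1 if $e\in M_p$ and 0 otherwise.

\paragraph{\bf Moves.}
Let $p\in L$, and let $e=(v,w)$ be the next edge of $v$. We say that $v$ is \emph{idle} if advancing $v$ does not change $M_p$. Otherwise $v$ \emph{points} to $w$. Thus a node of $A$ points when $\gap_e(p)=0$, and advancing it adds $e$. A node of $B$ points when $\gap_e(p)=1$, and advancing it removes $e$.

A \emph{move} advances one idle node, or it advances all the nodes of a directed cycle of pointers at once. The next edges along such a cycle are distinct, as those of nodes in $A$ lie outside $M_p$ and those of nodes in $B$ lie in $M_p$. Each node of the cycle gains one edge and loses one. So a move leads from $L$ to $L$.

\begin{lemma}
\label{lem:pointer}
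Let $p,r\in L$ with $p\le r$. If $v$ points to $w$ at $p$ and $p_v\ne r_v$, then $p_w\ne r_w$.
\end{lemma}
\begin{proof}
The next edge $e$ of $v$ satisfies $r_v(e)\ge p_v(e)+1$. If $p_w=r_w$, then $e$ lies in exactly one of $M_p$ and $M_r$. This contradicts Lemma~\ref{lem:lattice}(ii). \qed
\end{proof}

A \emph{difference constraint} has the form $p(j)-p(i)\le\lambda$ with $\lambda\in\mathbb{Z}$. Theorem~\ref{thm:system} is the main step towards Theorem~\ref{thm:first}.

\begin{theorem}
\label{thm:system}
Given $p^0$, we can compute in $O(m)$ time the set of flexible edges and a system of $O(m)$ difference constraints whose set of integer solutions is $L$.
\end{theorem}
\begin{proof}
\emph{The sweep.} We go from $p^0$ to $p^0+\one$ by moves. Call $v$ \emph{finished} once $p_v=p^0_v+1$. By Lemma~\ref{lem:pointer} with $r=p^0+\one$, an unfinished node never points to a finished one.

Keep a stack of distinct unfinished nodes, in which every node except the top one points to the node above it. If the stack is empty, push any unfinished node. Otherwise let $v$ be the top node.
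\begin{itemize}
\item If $v$ is idle, advance $v$ and pop it.
\item If $v$ points to a node that is not on the stack, push that node.
\item If $v$ points to a node $w$ on the stack, the nodes from $w$ to $v$ form a cycle. Advance and pop them all.
\end{itemize}
Whether one node points to another depends only on their two cutoffs, so the invariant is preserved. Every pushed node is advanced when it is popped, and there are $2m$ advances in all. So the sweep takes $O(m)$ time.

Each half-edge is incremented exactly once. The half-edges incremented by one move form a \emph{block}, and the blocks partition $H$. We need two facts about them.

\begin{new-claim}
\label{clm:constant}
For every $r\in L$, the vector $r-p^0$ is constant on each block.
\end{new-claim}

\begin{new-claim}
\label{clm:flexible}
Both half-edges of a flexible edge lie in blocks of cycle moves. Every half-edge in the block of a cycle move belongs to a flexible edge.
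\end{new-claim}

The claims are proved below. Claim~\ref{clm:flexible} identifies the flexible edges. Order each block arbitrarily. Our system consists of \eqref{eq:cutoff} for every node, together with
\begin{align}
&p(i)-p(j)=p^0(i)-p^0(j)&&\text{for consecutive half-edges $i,j$ of a block,}\label{eq:block}\\
&0\le\gap_e(p)\le1&&\text{for flexible edges $e$,}\label{eq:flex}\\
&\gap_e(p)\ge1&&\text{for all other edges $e\in M_{p^0}$,}\label{eq:in}\\
&\gap_e(p)\le0&&\text{for all other edges $e\notin M_{p^0}$.}\label{eq:out}
\end{align}
These are $O(m)$ difference constraints. Every $p\in L$ satisfies them, by Claim~\ref{clm:constant} and Lemma~\ref{lem:lattice}(iii).

Conversely, let $p$ be an integer solution, and let $z_\rho$ be the value of $p-p^0$ on the block $\rho$. For a cycle move with block $\rho$, let $\sigma_\rho\in\{0,\pm1\}^E$ be the change that this move made to the incidence vector of the current edge set. The sets $M_p$ and $M_{p^0}$ agree outside the flexible edges. On a flexible edge $e$, their incidence vectors differ by $\gap_e(p)-\gap_e(p^0)$. By Claim~\ref{clm:flexible}, the difference of the two incidence vectors is therefore $\sum_\rho z_\rho\sigma_\rho$, summed over the cycle moves. Each $\sigma_\rho$ sums to zero over the edges at any node. Hence $p\in L$. \qed
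\end{proof}

\paragraph{\bf Proof of Claim~\ref{clm:constant}.}
Consider the block $\rho$ of a cycle move, and let $p$ be the vector just before this move. Then $p=p^0$ on $\rho$. Suppose $r-p$ is not constant on $\rho$. After shifting $r$, there are $(v,e),(w,g)\in\rho$ with $r_v(e)>p_v(e)$ and $r_w(g)\le p_w(g)$. Let $s=p\vee r\in L$. Since $s_v\ne p_v$, applying Lemma~\ref{lem:pointer} around the cycle gives $s_w\ne p_w$. As $g$ is the next edge of $w$, it follows that $s_w(g)>p_w(g)$. But $s_w(g)=p_w(g)$, a contradiction. All other blocks are singletons. \qed

\paragraph{\bf Proof of Claim~\ref{clm:flexible}.}
No move increments both half-edges of an edge $e$. So each of the two moves that increment one of them changes $\gap_e$ by $\pm1$. If $e$ is flexible, then $\gap_e$ stays in $\{0,1\}$. Both moves then add or remove $e$, so both are cycle moves. Conversely, a cycle move adds or removes the edge of each half-edge in its block, so these edges are flexible. \qed

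\subsection{Finding a first certificate}
\label{sec:algo}
A \emph{state} is a cutoff vector $p$ such that $0\le p\le2\mu$, the set $M_p$ is a matching, and $p_b=0$ for every $b\in B$ that is deficient in $M_p$. The zero vector is a state. A state with $|M_p|=\mu$ is a strong certificate.

\begin{lemma}
\label{lem:short}
Let $p$ be a state. Every deficient $a\in A$ has $\min p_a<\mu$. If $K\ge1$ and every deficient $a\in A$ has $\min p_a\ge K$, then $\mu-|M_p|\le\mu/K$.
\end{lemma}
\begin{proof}
Let $N$ be a maximum matching, and pair edges as in an election between $M_p$ and $N$. Each $a\in A$ has exactly $q(a)-|M_p(a)|$ unpaired edges, all in $N$. Follow the pairs starting from each of these edges. This gives $\mu-|M_p|$ edge-disjoint trails of the form
\[a_0,\ f_0,\ b_1,\ e_1,\ a_1,\ f_1,\ \ldots,\ a_k,\ f_k,\ b_{k+1}\qquad(f_i\in N\setminus M_p,\ \ e_i\in M_p\setminus N).\]
A trail cannot end in $A$, where all edges of $M_p\setminus N$ are paired. So it ends with an unpaired edge of $N$ at a node $b_{k+1}\in B$, which is deficient in $M_p$. For $1\le i\le k$,
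\[p_{a_{i-1}}(f_{i-1})\le p_{b_i}(f_{i-1})\le p_{b_i}(e_i)+1\le p_{a_i}(e_i)\le p_{a_i}(f_i)+1 .\]
Also $p_{a_k}(f_k)\le p_{b_{k+1}}(f_k)=0$. Hence $\min p_{a_0}\le k\le|M_p|<\mu$, which proves the first statement. Under the second hypothesis each trail uses at least $K$ edges of $M_p$, so there are at most $\mu/K$ trails. \qed
\end{proof}

\begin{theorem}
\label{thm:algo}
A state $p$ with $|M_p|=\mu$ can be found in $O(m\sqrt\mu)$ time.
\end{theorem}
\begin{proof}
\emph{Phase 1.} This is the multi-level proposal algorithm of~\cite{Kav14}, stopped at level $K=\lceil\sqrt\mu\,\rceil$. Start with $p=0$. While some deficient $a\in A$ has $\min p_a<K$, advance $a$. If this takes a node $b\in B$ above its capacity, advance $b$ until it loses an edge.

An advance increments a minimum entry. A node $b$ is advanced only while it has an edge $e=(a,b)$ with $p_b(e)<p_a(e)\le K$. So no entry exceeds $K$, and the phase takes $O(mK)$ time. A node of $B$ that has been advanced stays full, so we end at a state. By Lemma~\ref{lem:short}, we now have $\mu-|M_p|\le\sqrt\mu$.

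\smallskip
\noindent\emph{Phase 2.} It remains to show how to increase $|M_p|$ by one in $O(m)$ time, when $|M_p|<\mu$. Apply Theorem~\ref{thm:system} with $p^0=p$. Compute the greatest $r\in L$ such that $r\le2\mu$ and $r_b\le0$ for all deficient $b\in B$.

The greatest solution of such a system is given by the distances from $o$ in its constraint digraph. Since $p$ is a solution, it is a potential that makes all arc lengths nonnegative integers, and the reduced distances $r-p$ lie in $[0,2\mu]$. So Dijkstra's algorithm with buckets finds $r$ in $O(m)$ time. The vector $r$ is a state with the same degrees as $p$. Replace $p$ by $r$.

Call a node $v$ \emph{frozen} if it is a deficient node of $B$ or if $\min p_v=2\mu$. Since $p$ is the greatest solution, no move involves only unfrozen nodes. So no unfrozen node is idle, and there is no cycle of pointers among the unfrozen nodes. Take a deficient $a_0\in A$. It is unfrozen by Lemma~\ref{lem:short}. Following pointers from $a_0$ up to the first frozen node $w$ gives a simple path.

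Suppose $v$ points to $v'$ along $e$. Then $p_v(e)=\min p_v$. The entry $p_{v'}(e)$ equals $p_v(e)$ if $v\in A$, and it equals $p_v(e)+1$ if $v\in B$. Consequently $\min p_w\le\min p_{a_0}+|A|<2\mu$, where we use Lemma~\ref{lem:short} and $|A|\le\mu$. So $w$ is a deficient node of $B$.

Advance all nodes of the path except $w$. The edges of the path are alternately added and removed. Thus $a_0$ and $w$ gain one edge each, and all other degrees are unchanged. Only unfrozen nodes were advanced, so the result is a state. \qed
\end{proof}

\subsection{A linear-size extended formulation for the popular max-matching polytope}
\label{sec:formulation}
Let $p^0$ be the strong certificate from Theorem~\ref{thm:algo}. By Theorem~\ref{thm:cert}(c), the matching $M_{p^0}$ is seat-popular. This proves Theorem~\ref{thm:general}(a).

By Lemma~\ref{lem:degrees}, every popular max-matching has the same degrees $d$ as $M_{p^0}$. In particular, the deficient nodes and the function $\beta$ are now known. Apply Theorem~\ref{thm:system} to $p^0$, and let $Q\subseteq\mathbb{R}^H$ be the polytope defined by \eqref{eq:cutoff}--\eqref{eq:out} and $-\mu\le p\le\mu$. Map $p\in Q$ to $x\in\mathbb{R}^E$ by
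\begin{equation}
\label{eq:proj}
x_e=\begin{cases}\gap_e(p)&\text{if $e$ is flexible,}\\ 1&\text{if $e\in M_{p^0}$ is not flexible,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

The integer points of $Q$ are exactly the certificates, with entries in $[-\mu,\mu]$, of maximum matchings with degrees $d$. The map \eqref{eq:proj} sends each of them to the incidence vector of its matching. The polytope $Q$ is defined by difference constraints and integer bounds, so it is integral by total unimodularity. Hence its image is the convex hull of these matchings.

\paragraph{\bf Proof of Theorem~\ref{thm:first}.}
If $G$ is tame, then by Theorem~\ref{thm:cert}(a,b) these matchings are exactly the popular max-matchings. So $Q$ and \eqref{eq:proj} form an extended formulation for ${\cal M}_G$ of size $O(m)$, built in $O(m\sqrt\mu)$ time.

Up to a constant, the cost is $\sum_{e\text{ flexible}}c(e)\cdot\gap_e(p)$. Minimizing it over $Q$ is the dual of an uncapacitated min-cost flow problem in the constraint digraph of $Q$. This network has $O(m)$ arcs with integer costs of absolute value $O(\mu)$, and its nonzero demands are of the form $\pm c(e)$. An optimal integer vector $p$ is given by shortest path distances in the residual network of an optimal flow. \qed

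\medskip
The flow problem can be solved in strongly polynomial time~\cite{Orl93}. For polynomially bounded integer data, an optimal flow can be found in $m^{1+o(1)}$ time~\cite{BCK23}, and the distances can be found in near-linear expected time~\cite{BNW22}. This gives the running times stated after Theorem~\ref{thm:first}.

\paragraph{\bf Proof of Theorem~\ref{thm:general}(b,c).}
For (b), use $\beta\equiv0$ in the definition of $Q$. Seat-popular matchings have degrees $d$, so by Theorem~\ref{thm:cert}(c) the image of $Q$ is their convex hull.

For (c), use the original $Q$, and let $M=M_p$ for an optimal integer point $p$. The image of $Q$ contains every popular max-matching by Theorem~\ref{thm:cert}(a), which gives the bound on $c(M)$. Split an election against $N$ into cycles and paths, as in the proof of Theorem~\ref{thm:char}. By Lemma~\ref{lem:telescope} and \eqref{eq:margin}, a cycle gives $N$ no more votes than $M$, and a path gives $N$ at most one vote more than $M$. Every path gives $M$ at least one vote, for its unpaired last edge. So $N$ gets at most twice as many votes as $M$. \qed

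\section{Min-cost popular max-matching with one node of capacity 2}
\label{sec:hard}
In this section we prove Theorem~\ref{thm:hard} by a reduction from 3SAT. Let $\psi$ be a formula. Number the occurrences of literals in $\psi$ clause by clause, so that each clause is an interval with a \emph{first} and a \emph{last} occurrence. Two occurrences are \emph{opposite} if one is a variable and the other is its negation. Let $x$ assign a value $x_j\in\{0,1\}$ to each occurrence $j$. Call $x$ \emph{good} if
\begin{enumerate}
\item[(G1)] every clause has an occurrence $j$ with $x_j=1$, and
\item[(G2)] no two opposite occurrences $j,k$ have $x_j=x_k=1$.
\end{enumerate}
A satisfying assignment gives a good $x$, by setting $x_j=1$ for the true occurrences. Conversely, given a good $x$, we satisfy $\psi$ by making every occurrence with $x_j=1$ true. So $\psi$ is satisfiable if and only if a good $x$ exists.

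\paragraph{\bf The instance $G_\psi$.}
Each occurrence $j$ has a gadget $X_j$ with nodes $a_j,a'_j\in A$ and $b_j,b'_j\in B$. There are five more gadgets, $P_0=\{s_0,h\}$ and $P_i=\{s_i,t_i\}$ for $1\le i\le4$, and one more node $u$. The nodes $s_i$ are in $A$, while $t_i$, $h$ and $u$ are in $B$. The node $h$ has capacity 2, and all others have capacity 1.

The preference lists are given below. The nodes inside a pair of braces are ordered arbitrarily.
\[
\begin{array}{l@{\qquad\qquad}l}
s_0:\ t_2\succ h & h:\ s_0\succ s_3\\
s_1:\ t_1\succ u & t_1:\ s_1\succ\{a_j: j\text{ first}\}\\
s_2:\ \{b_j: j\text{ last}\}\succ t_2 & t_2:\ s_0\succ s_2\\
s_3:\ t_3\succ h & t_3:\ s_3\succ\{a'_j: j\text{ positive}\}\\
s_4:\ \{b'_j: j\text{ negative}\}\succ t_4 & t_4:\ s_4\\
 & u:\ s_1
\end{array}
\]
In the gadget $X_j$, read $t_1$ for $b_{j-1}$ if $j$ is first, and read $s_2$ for $a_{j+1}$ if $j$ is last.
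\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{every $j$} & a_j:\ b_j\succ b'_j\succ b_{j-1} & b_j:\ a'_j\succ a_{j+1}\succ a_j\\[2pt]
\text{$j$ positive} & a'_j:\ b'_j\succ t_3\succ b_j & b'_j:\ a_j\succ a'_j\succ\{a'_k: k\text{ opposite to }j\}\\[2pt]
\text{$j$ negative} & a'_j:\ b'_j\succ\{b'_k: k\text{ opposite to }j\}\succ b_j & b'_j:\ s_4\succ a_j\succ a'_j
\end{array}
\]

\paragraph{\bf Edge costs.}
An edge with both endpoints in the same gadget has cost 0. All other edges have cost 1. For a 0/1 vector $x$, let $M^x$ consist of the edges inside $P_0,\ldots,P_4$ and, for each $j$, the edges
\[(a_j,b_j),\ (a'_j,b'_j)\ \text{ if }x_j=0,\qquad\qquad (a_j,b'_j),\ (a'_j,b_j)\ \text{ if }x_j=1.\]
Every node of $A$ is full in $M^x$. So $G_\psi$ is saturable, and the matchings $M^x$ are exactly its maximum matchings of cost 0. In $M^x$ the node $u$ is empty, $h$ is partly filled, and all other nodes are full.

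\paragraph{\bf Lengths.}
Every node other than $u$ has exactly one partner in $M^x$. Give an edge outside $M^x$, other than $(s_1,u)$, a length equal to the number of its endpoints that prefer their partner in $M^x$ to the other endpoint, minus 1. The two such edges inside $X_j$ have length 0, for either value of $x_j$.

Every other such edge $(a,b)$ defines an arc from the gadget of $b$ to the gadget of $a$. Call the resulting digraph $D^x$. Its arcs and their lengths are read off from the preference lists.
\begin{center}
\begin{tabular}{l|l|c}
\ arc & \ edge & \ length \ \\ \hline\hline
\ $P_1\to X_j$, $j$ first & \ $(a_j,t_1)$ & $1$\\
\ $X_j\to X_{j+1}$, $j$ not last & \ $(a_{j+1},b_j)$ \ & $x_j$\\
\ $X_j\to P_2$, $j$ last & \ $(s_2,b_j)$ & $x_j-1$\\
\ $P_2\to P_0$ & \ $(s_0,t_2)$ & $-1$\\
\ $P_0\to P_3$ & \ $(s_3,h)$ & $1$\\
\ $P_3\to X_j$, $j$ positive & \ $(a'_j,t_3)$ & $1-x_j$\\
\ $X_j\to X_k$, $j$ positive, $k$ opposite to $j$ \ & \ $(a'_k,b'_j)$ & $1-x_k$\\
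\ $X_k\to P_4$, $k$ negative & \ $(s_4,b'_k)$ & $-1$
\end{tabular}
\end{center}

The length of an alternating cycle is the sum of the lengths of its edges outside $M^x$. An alternating path starts with $(s_1,u)$ or $(s_3,h)$. There is no turn at its starting node, and $s_1$ and $s_3$ prefer their partners. So the first edge contributes 0, and the other edges outside $M^x$ contribute their lengths. This has three consequences.
\begin{itemize}
\item An alternating cycle gives a closed walk in $D^x$ of the same length.
\item An alternating path from $u$ (respectively, $h$) gives a walk of the same length that starts at $P_1$ (respectively, $P_3$). The path ends at $h$ if and only if the walk ends at $P_0$.
\item Conversely, a simple path in $D^x$ from $P_1$ (respectively, $P_3$) gives an alternating path from $u$ (respectively, $h$) of the same length. This is because the edges of length 0 inside $X_j$ allow us to leave $X_j$ from either $b_j$ or $b'_j$.
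\end{itemize}

\begin{theorem}
\label{thm:reduction}
$M^x$ is a popular max-matching in $G_\psi$ if and only if $x$ is good.
\end{theorem}
\begin{proof}
Suppose (G1) fails for the clause with occurrences $j,\ldots,j'$. Then $P_1,X_j,\ldots,X_{j'},P_2,P_0$ has length $1-1-1=-1$. This gives an alternating path of negative length from $u$ to $h$. Suppose (G2) fails for a positive $j$ and a negative $k$. Then $P_3,X_j,X_k,P_4$ has length $-1$. This gives an alternating path of negative length from $h$ to $t_4$. In both cases the endpoints are distinct, so $M^x$ is not a popular max-matching, by Theorem~\ref{thm:char}.

\smallskip
\noindent\emph{The converse.} Let $x$ be good. We define one potential for each deficient node:
\begin{center}
\begin{tabular}{c|ccccc|l}
 & $\ P_0\ $ & $\ P_1\ $ & $\ P_2\ $ & $\ P_3\ $ & $\ P_4\ $ & \ $X_j$\\ \hline\hline
$\pi_u\ $ & $0$ & $0$ & $1$ & $1$ & $0$ & \ $2$ if $x_j=0$ and $x_i=1$ for an earlier $i$ in the same clause; otherwise $1$\\
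$\pi_h\ $ & $-1$ & $0$ & $0$ & $0$ & $0$ & \ $1-x_j$ if $j$ is positive; $1$ if $j$ is negative
\end{tabular}
\end{center}

\begin{new-claim}
\label{clm:potential}
For $\pi\in\{\pi_u,\pi_h\}$, every arc $Y\to Y'$ of length $\lambda$ satisfies $\pi(Y')\le\pi(Y)+\lambda$.
\end{new-claim}

The claim is proved below. It implies that closed walks have nonnegative length. A walk from $P_1$ to $Y$ has length at least $\pi_u(Y)\ge0$. A walk from $P_3$ to $Y\ne P_0$ has length at least $\pi_h(Y)\ge0$. So an alternating path of negative length must both start and end at $h$. By Theorem~\ref{thm:char}, $M^x$ is a popular max-matching. \qed
\end{proof}

\paragraph{\bf Proof of Claim~\ref{clm:potential}.}
Consider $\pi_u$. The arcs $P_1\to X_j$, $P_2\to P_0$, $P_0\to P_3$ and $X_k\to P_4$ are immediate. The value $\pi_u(X_j)+x_j$ is 2 if $x_i=1$ for some $i\le j$ in the clause of $j$, and it is 1 otherwise. This settles the arcs $X_j\to X_{j+1}$ and, by (G1), the arcs $X_j\to P_2$. Each remaining arc leaves a gadget of potential at least 1, enters some $X_k$, and has length $1-x_k$. The inequality holds since $\pi_u(X_k)\le2-x_k$.

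Now consider $\pi_h$. The arcs $P_2\to P_0$, $P_0\to P_3$, $P_3\to X_j$ and $X_k\to P_4$ give equalities. For every $j$ we have $\pi_h(X_j)\le1\le\pi_h(X_j)+x_j$. This settles the arcs $P_1\to X_j$, $X_j\to X_{j+1}$ and $X_j\to P_2$. For an arc between opposite occurrences $j$ and $k$, the inequality reads $1\le(1-x_j)+(1-x_k)$, which is (G2). \qed

\paragraph{\bf Proof of Theorem~\ref{thm:hard}.}
By Theorem~\ref{thm:reduction}, $G_\psi$ has a popular max-matching of cost 0 if and only if $\psi$ is satisfiable. This proves (a).

For (b) we use a theorem of G\"o\"os, Jain and Watson~\cite[Theorem~1 and the remark after it]{GJW18}: there are bounded-degree graphs $\Gamma$ on $\nu$ nodes whose independent set polytopes have extension complexity $2^{\Omega(\nu/\log\nu)}$. Let $\psi$ have a clause $y_v\vee\neg y_v$ for each node $v$ of $\Gamma$, and a clause $\neg y_v\vee\neg y_w$ for each edge $(v,w)$ of $\Gamma$. Every variable has exactly one positive occurrence, and $G_\psi$ has $m=\Theta(\nu)$ edges.

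The points of cost 0 form a face of ${\cal M}_{G_\psi}$, whose vertices are the matchings $M^x$ with $x$ good. Project this face onto the edges $(a_j,b'_j)$ with $j$ positive, that is, onto the values $x_j$ of the positive occurrences. By (G1) and (G2), a good $x$ projects to an independent set of $\Gamma$. Every independent set arises in this way, since it is a satisfying assignment of $\psi$. Taking a face or a projection does not increase extension complexity, so (b) follows. \qed

\begin{remark}
The node $h$ has only two neighbors, so the pairs in an election against $M^x$ are uniquely determined. Thus Theorem~\ref{thm:hard} does not depend on the adversarial choice of pairs in the definition of $\Delta$.

Moreover, no condition on the numbers of empty and partly filled nodes can be weaker than Definition~\ref{def:tame} and still ensure tractability, unless $\mathrm{P}=\mathrm{NP}$. A side that violates the definition has a partly filled node and a second deficient node. For satisfiable $\psi$, the instance $G_\psi$ has exactly two deficient nodes, one partly filled and one empty. Giving $u$ capacity 2 and a new neighbor of degree 1 makes both of them partly filled. Further deficient nodes of either kind can be added in separate components.
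\end{remark}

\section*{Appendix}
\paragraph{\bf Proof of Lemma~\ref{lem:dm}.}
Compute a maximum matching $M_0$ by phases of shortest augmenting paths, as in~\cite{HK73}. Each edge can be used only once, so a phase takes $O(m)$ time. After $k$ phases, the remaining augmentations can be made along edge-disjoint paths that each contain at least $k$ matching edges. So at most $\mu/k$ augmentations remain, and there are $O(\sqrt\mu)$ phases in all.

Direct the edges of $M_0$ from $B$ to $A$, and all other edges from $A$ to $B$. Let $R$ be the set of nodes reachable from the deficient nodes of $A$. Let $C=(A\setminus R)\cup(B\cap R)$, and let $F$ be the set of edges between $A\cap R$ and $B\setminus R$. Every edge is in $F$ or has an endpoint in $C$. So every matching $M$ satisfies
\[|M|\ \le\ |F|+\sum_{v\in C}q(v).\]
Equality holds if and only if $M$ contains $F$, fills every node of $C$, and has no edge with both endpoints in $C$.

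No arc leaves $R$. Hence $F\subseteq M_0$, and $M_0$ has no edge between $A\setminus R$ and $B\cap R$. The nodes of $A\setminus R$ are full by the definition of $R$. The nodes of $B\cap R$ are full because $M_0$ has no augmenting path. So $M_0$ attains equality, and the three conditions characterize the maximum matchings.

Let $G_1$ and $G_2$ be the subgraphs induced by the complement of $R$ and by $R$, respectively, with capacities $q(v)-|F(v)|$. Delete the nodes of capacity 0, and then delete any isolated nodes. The three conditions say that $M=F\cup M_1\cup M_2$, where $M_1$ is a matching of $G_1$ that fills $A\setminus R$ and $M_2$ is a matching of $G_2$ that fills $B\cap R$. \qed

\end{document}
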